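# Sharp tracking estimates for energy-regularized parabolic optimal control on unstructured space-time meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langer, Steinbach and Yang proved that their space-time finite element state, with regularization parameter $\varrho=h^2$, approximates an $H^s$ target with order $s$ for $s\le1$. They conjectured the same for $s\le 2$ on unstructured meshes. We prove that, on every quasi-uniform mesh family, the estimate holds for the whole range $0\le s\le2$ if and only if $\varrho\lesssim h^{5/2}$. For $\varrho=h^2$ we find the exact order on two large classes of meshes, where the conjecture holds precisely for $s<3/2$. Every mesh can be moved into one of these classes by an arbitrarily small perturbation. Finally, a simple stabilization gives order $s$ with $\varrho=h^2$ on every mesh. It does so for all targets if $s\le7/4$, and up to $s=2$ under a terminal compatibility condition that is necessary at $s=2$.

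## 1. Setting and previous results

Let $\Omega\subset\mathbb R^n$, $n\le3$, be a bounded Lipschitz polytope, not necessarily convex, and let $Q=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q)$, add a subscript $\Omega$ for $L^2(\Omega)$, and write $\|\cdot\|_s$ for the norm of $H^s(Q)$. Put
$$Y=L^2(0,T;H^1_0(\Omega)),\qquad X=\{v\in Y:\partial_tv\in Y^*,\ v(0)=0\},$$
$$a(v,q)=(\nabla_xv,\nabla_xq),\qquad \|q\|_Y^2=a(q,q),\qquad b(v,q)=\langle\partial_tv,q\rangle+a(v,q).$$
Given a target $u\in L^2(Q)$, the control problem is to minimize
$$\tfrac12\|y-u\|^2+\tfrac\varrho2\|z\|_{Y^*}^2\quad\text{subject to}\quad y\in X,\quad \partial_ty-\Delta_xy=z .$$

A *mesh* is a member of a conforming, shape-regular, quasi-uniform family of simplicial partitions of $Q$, with maximal diameter $h$. Let $S_h$ be the space of continuous piecewise affine functions, $V_h=S_h\cap Y$ and $X_h=S_h\cap X$. The method of [1] (see also [2] and [3, §2]) finds $(u_h,p_h)\in X_h\times Y_h$ with
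$$a(p_h,q)=b(u_h,q)\quad(q\in Y_h),\qquad (u_h,v)+\varrho\,b(v,p_h)=(u,v)\quad(v\in X_h).\tag{1}$$
The *computed scheme* has $Y_h=V_h$. The *ideal scheme*, which uses the exact Schur complement, has $Y_h=Y$.

Let $\mathcal H^s=X\cap H^s(Q)$ for $1\le s\le2$. For $0\le s<1$ let $\mathcal H^s=[L^2(Q),\mathcal H^1]_s$ with the interpolation norm. We study
$$E_s=\sup_{0\ne u\in\mathcal H^s}\frac{\|u_h-u\|}{\|u\|_{\mathcal H^s}} .$$

**Previous results.** For $\varrho=h^2$, Langer, Steinbach and Yang [1, Theorem 2] prove $E_s\lesssim h^s$ for $0\le s\le1$. For $1<s\le2$ they state the same bound for the ideal scheme [1, Theorem 1], and for the computed scheme on right-angled or tensor-product meshes. On numerical evidence they conjecture it for all meshes. The survey [4] retains $\varrho=h^2$ as the optimal parabolic coupling. The later estimates in [3] concern a different regularization and tensor-product meshes. To our knowledge, no order above $1$ has been established for the computed scheme on general meshes.

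The statements of [1] for $s\ge3/2$ need correction even on structured meshes. Section 8 locates the gap.

## 2. New results

Throughout, $h$ is sufficiently small. Constants in $\lesssim$ and $\simeq$ may depend on $Q$, $s$ and the mesh constants, but not on $h$ or $\varrho$. Put
$$\mu_s=\mu_s(h)=\begin{cases}h^{s-2},&1\le s<3/2,\\ h^{-1/2}|\log h|^{1/2},&s=3/2,\\ h^{-1/2},&3/2<s\le2.\end{cases}$$
For $u\in\mathcal H^1$ define, using the Dirichlet Laplacian,
$$p=p[u]=u+(-\Delta_x)^{-1}\partial_tu,\qquad\text{so that}\quad a(p,q)=b(u,q)\quad(q\in Y).$$
If $u\in\mathcal H^s$ with $s>3/2$, the trace $p(T)\in H^1_0(\Omega)$ exists. We call $u$ *compatible* if $p(T)=0$, that is, if $(\partial_tu-\Delta_xu)(T)=0$. Let $E_s^c$ be the supremum defining $E_s$, restricted to compatible targets.

**Theorem 1 (every mesh).** For both schemes, $0<\varrho\le h^2$ and $1\le s\le2$,
$$h^s+\varrho\mu_s\ \lesssim\ E_s\ \lesssim\ h^s+\varrho h^{(s-3)/2}.$$
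In particular $E_2\simeq h^2+\varrho h^{-1/2}$. Moreover:

- (a) For any choice $\varrho=\varrho(h)>0$, the bound $E_s\lesssim h^s$ holds for all $s\in[0,2]$ if and only if $\varrho\lesssim h^{5/2}$.
- (b) For $\varrho=h^2$, every incompatible $u\in\mathcal H^2$ has error of exact order $h^{3/2}$ as $h\to0$.

We now define two classes of meshes.

A mesh is *layered* if there are times $0=t_0<\dots<t_N=T$ with $t_i-t_{i-1}\lesssim h$ such that each simplex lies in one slab $\overline\Omega\times[t_{i-1},t_i]$. No product structure is required.

For the second class, fix $\theta>0$ and $L\ge2$. Call a facet *steep* if its unit normal $(\nu_x,\nu_t)$ has $|\nu_x|\ge\theta$. A mesh is *transversal* if any two simplices sharing a facet are joined by a chain of at most $L$ simplices in which consecutive members share a steep facet. Every mesh becomes transversal after its vertices are moved by at most $\varepsilon h$, for any small fixed $\varepsilon>0$ (Proposition 8).

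**Theorem 2 (exact order).** Let $0<\varrho\le h^2$ and $1\le s\le2$. Then
$$E_s\simeq h^s+\varrho\mu_s$$
for the computed scheme on layered or transversal meshes, and for the ideal scheme on every mesh. In these cases, with $\varrho=h^2$, the bound $E_s\lesssim h^s$ holds if and only if $s<3/2$.

**Theorem 3 (compatible targets).** Let $0<\varrho\le h^2$ and $3/2<s\le2$.

- (a) $E_s^c\simeq h^s$ for the ideal scheme on every mesh. The same holds for the computed scheme on layered meshes if $\Omega$ is convex.
- (b) For the computed scheme on every transversal mesh, $E^c_s\simeq h^s+\varrho h^{(2s-5)/4}$. The lower bound already holds for the supremum over $C_c^\infty(Q)$.

Thus compatibility does not rescue the conjecture: on transversal meshes, $\varrho=h^2$ gives $E_2^c\simeq h^{7/4}$. This second loss can be removed without changing the spaces or the sparsity pattern. The *stabilized scheme* is (1) with $Y_h=V_h$ and with $a(p_h,q)$ in the first equation replaced by
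$$\hat a(p_h,q)=a(p_h,q)+h(\partial_tp_h,\partial_tq)+(p_h(T),q(T))_\Omega .$$

**Theorem 4 (optimal order on every mesh).** For the stabilized scheme on every mesh, with $0<\varrho\le h^2$,
$$E_s\lesssim h^s\quad(0\le s\le7/4),\qquad E_s^c\lesssim h^s\quad(3/2<s\le2).$$
For $\varrho=h^2$, a target $u\in\mathcal H^2$ has error $O(h^2)$ if and only if it is compatible.

One case remains undetermined. For the unstabilized computed scheme on meshes that are neither layered nor transversal, and $1<s<2$, we have only the two bounds of Theorem 1. At $\varrho=h^2$ they place the order between $(s+1)/2$ and $\min(s,3/2)$.

## 3. Tools

We use Friedrichs' inequality $\|q\|\lesssim\|q\|_Y$ and the inverse inequalities
$$\|v\|_1\lesssim h^{-1}\|v\|,\qquad \|v(T)\|_\Omega\lesssim h^{-1/2}\|v\|\qquad(v\in S_h).$$
For $w\in H^1(0,T;L^2(\Omega))$ and $v\in\mathcal H^1$,
$$\|w(T)\|_\Omega^2\lesssim\|w\|(\|w\|+\|\partial_tw\|),\qquad(\partial_tv,w)=(v(T),w(T))_\Omega-(v,\partial_tw).\tag{2}$$
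The trace inequality in (2) also holds with any Hilbert space in place of $L^2(\Omega)$.

We use two published results.

*Elliptic regularity.* The operator $(-\Delta_x)^{-1}:L^2(\Omega)\to H^{1+\sigma}(\Omega)$ is bounded with $\sigma=1/2$ [6, Theorem B], and with $\sigma=1$ if $\Omega$ is convex [7, Theorem 3.2.1.2].

*Scott–Zhang interpolation* [5]. There is a projection $I_h:H^1(Q)\to S_h$ that maps $H^1(Q)\cap Y$ into $V_h$ and $\mathcal H^1$ into $X_h$, with
$$\|w-I_hw\|+h\|w-I_hw\|_1\lesssim h^s\|w\|_s\qquad(w\in H^s(Q),\ 1\le s\le2).\tag{3}$$

### 3.1 Reduction to a residual

Let $P_h$ be the $a$-orthogonal projection onto $Y_h$. On $\mathcal H^1$ define
$$k_h(w,v)=b(v,P_hp[w])=a(P_hp[w],P_hp[v]).$$
This form is symmetric and positive semidefinite, and $|k_h(w,v)|\lesssim\|w\|_1\|v\|_1$. System (1) is equivalent to
$$(u_h-u,v)+\varrho k_h(u_h,v)=0\qquad(v\in X_h).\tag{4}$$
Let $R(u)=\sup_{0\ne v\in X_h}|k_h(u,v)|/\|v\|$. The next lemma uses only (4) and the three properties of $k_h$ just listed.

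**Lemma 5.** The error $\|u_h-u\|$ is nondecreasing in $\varrho$ and is at most $\|u\|$. If $\varrho\le h^2$ and $u\in\mathcal H^s$ with $1\le s\le2$, then
$$\|u_h-u\|\lesssim h^s\|u\|_s+\varrho R(u),\qquad\varrho R(u)\lesssim\|u_h-u\|+\varrho h^{s-2}\|u\|_s.\tag{5}$$
Consequently $E_s\simeq h^s+\varrho\sup_uR(u)/\|u\|_s$, and likewise for $E_s^c$.

*Proof.* Let $Q_h$ be the $L^2$ projection onto $X_h$, and let $D_h\ge0$ be the operator representing $k_h$ on $X_h$. Then
$$\|u_h-u\|^2=\|u-Q_hu\|^2+\|\varrho D_h(1+\varrho D_h)^{-1}Q_hu\|^2,$$
which gives the first assertion.

Put $e=u_h-I_hu$ and $r=u-I_hu$. By (4),
$$\|e\|^2+\varrho k_h(e,e)=(r,e)+\varrho k_h(r,e)-\varrho k_h(u,e).$$
Hence $\|e\|\lesssim\|r\|+\varrho h^{-1}\|r\|_1+\varrho R(u)$, and (3) gives the first bound in (5).

Conversely, (4) gives $\varrho R(u)\lesssim\|u_h-u\|+\varrho h^{-1}\|u_h-u\|_1$. Also
$$\|u_h-u\|_1\le\|r\|_1+\|e\|_1\lesssim h^{s-1}\|u\|_s+h^{-1}\|u_h-u\|.$$
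This proves the second bound.

Finally, let $u$ be a fixed smooth bump rescaled to a ball of radius $\simeq h$ inside one simplex. Its $L^2$ distance from the affine functions on that ball is $\gtrsim\|u\|\gtrsim h^s\|u\|_s$. Thus $E_s\gtrsim h^s$ and $E_s^c\gtrsim h^s$. Together with (5), this proves the last assertion. ∎

Since $X_h\subset Y_h$, we have $a(v,P_hp)=a(v,p)=b(u,v)$ for $v\in X_h$. Hence
$$k_h(u,v)=(\partial_tv,P_hp)+b(u,v),\qquad|b(u,v)|\lesssim h^{s-2}\|u\|_s\|v\|.\tag{6}$$
The inequality holds for all $u\in H^s(Q)$. For $s=1$ it is the inverse inequality. For $s=2$ it follows from $b(u,v)=(\partial_tu-\Delta_xu,v)$. Interpolation gives the remaining cases.

### 3.2 Smoothing in time

For $1\le s\le2$ put
$$\alpha=s-1,\qquad\beta=\min(\alpha,\sigma)\ge\alpha/2,\qquad Z=L^2(0,T;H^{1+\beta}(\Omega)).$$

**Lemma 6.** Let $u\in\mathcal H^s$, $\|u\|_s\le1$ and $0<\delta\le1/2$. There is $p^\delta\in Y\cap Z$, smooth in $t$, such that
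$$\|p-p^\delta\|_Y+\delta\|\partial_tp^\delta\|_Y+\delta^2\|\partial_t^2p^\delta\|_Y\lesssim\delta^\alpha,\qquad\|p^\delta\|_Z+\delta\|\partial_tp^\delta\|_Z\lesssim1,\tag{7}$$
$$\|p^\delta(T)\|_{H^1(\Omega)}\lesssim\delta^{1/2}\mu_s(\delta),\qquad\|p^\delta(T)-p(T)\|_{H^1(\Omega)}\lesssim\delta^{\alpha-1/2}\ \text{ if }s>\tfrac32.\tag{8}$$

*Proof.* By interpolation between $s=1$ and $s=2$, the function $u$ is bounded in $H^\alpha(0,T;H^1(\Omega))\cap L^2(0,T;H^s(\Omega))$, and $\partial_tu$ is bounded in $H^\alpha(0,T;L^2(\Omega))$. By elliptic regularity, $p$ is bounded in $H^\alpha(0,T;H^1_0(\Omega))\cap Z$.

Extend $p$ to $t\in\mathbb R$ by even reflection and a smooth cutoff. This is bounded in both norms. Define $p^\delta$ by keeping the temporal frequencies $|\xi|\le1/\delta$. Then (7) is Plancherel's theorem.

By Fourier inversion and Cauchy–Schwarz, the squares of the two norms in (8) are bounded by a constant times $\int(1+\xi^2)^{-\alpha}d\xi$, taken over $|\xi|\le1/\delta$ and $|\xi|>1/\delta$ respectively. ∎

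**Lemma 7.** For $w\in H^2(0,T;H^1_0(\Omega))\cap Z$,
$$\|w-I_hw\|_1\lesssim h^\beta\|w\|_Z+h\|\partial_tw\|_Y+h\|\partial_t^2w\|_Y.$$
On a layered mesh the bound also holds, without the last term, if $w\in H^1(0,T;H_0^1(\Omega))\cap Z$ is affine in $t$ on each slab.

*Proof.* Let $J$ act in $x$ by Sobolev extension to $\mathbb R^n$, frequency cutoff at $1/h$, and restriction to $\Omega$. In norms on $\Omega$,
$$\|\phi-J\phi\|_{H^1}+h\|J\phi\|_{H^2}\lesssim h^\beta\|\phi\|_{H^{1+\beta}},\qquad h^{-1}\|\phi-J\phi\|_{L^2}+\|J\phi\|_{H^1}\lesssim\|\phi\|_{H^1}.$$
Estimate (3) requires no boundary conditions, so
$$\|w-I_hw\|_1\lesssim\|w-Jw\|_1+h\|Jw\|_2.$$
Since $J$ commutes with $\partial_t$, the first claim follows.

On a layered mesh, $\|Jw\|_2$ can be replaced by the slabwise $H^2$ norm. To see this, choose a second Scott–Zhang operator $I_h'$ whose averaging facet at each vertex on a plane $t=t_i$ lies in that plane. It acts slab by slab. Its local estimates therefore bound $\|f-I_h'f\|_1$, for $f\in H^1(Q)$, by $Ch$ times the slabwise $H^2$ norm of $f$. The same bound holds for $f-I_hf=(1-I_h)(f-I_h'f)$. Apply this to $f=Jw$, for which $\partial_t^2f=0$ on each slab. ∎

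## 4. Upper bounds on general and layered meshes

Let $\|u\|_s\le1$ and $v\in X_h$. Write $p=p^h+(p-p^h)$, where $p^h$ is $p^\delta$ with $\delta=h$. Use (2) on the first part and the inverse inequality on the second. By (7),
$$(\partial_tv,p)=(v(T),p^h(T))_\Omega+O(h^{s-2}\|v\|).$$
Note that $\max(h^{s-2},h^{-1/2})\le\mu_s$. So (6) and (8) give
$$R(u)\lesssim\mu_s+h^{-1}\|p-P_hp\|_Y.\tag{9}$$
If $s>3/2$, the second bound in (8) lets us replace $p^h(T)$ by $p(T)$. Without the normalization of $u$, this reads
$$k_h(u,v)=(v(T),p(T))_\Omega-(\partial_tv,p-P_hp)+O(h^{s-2}\|u\|_s\|v\|).\tag{10}$$
In particular, for compatible $u$, (9) holds with $h^{s-2}$ in place of $\mu_s$.

**Ideal scheme.** Here $P_hp=p$. Lemma 5 gives the upper bounds in Theorems 2 and 3(a).

**Arbitrary meshes.** Choose $\delta=h^{1/2}$. Lemma 7 and (7) give
$$\|p^\delta-I_hp^\delta\|_1\lesssim h^\beta+h\delta^{\alpha-2}\lesssim h^{\alpha/2},\qquad\|p-P_hp\|_Y\le\|p-I_hp^\delta\|_Y\lesssim h^{\alpha/2}.\tag{11}$$
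By (9), $R(u)\lesssim\mu_s+h^{\alpha/2-1}\lesssim h^{(s-3)/2}$. This proves the upper bound in Theorem 1.

**Layered meshes.** Let $w$ be the piecewise affine interpolant in time of $p^h$ at the levels $t_i$. By (7),
$$\|p^h-w\|_Y+h\|\partial_tw\|_Y\lesssim h\|\partial_tp^h\|_Y\lesssim h^\alpha,\qquad\|w\|_Z\lesssim\|p^h\|_Z+h\|\partial_tp^h\|_Z\lesssim1.$$
Lemma 7 yields $\|p-P_hp\|_Y\le\|p-I_hw\|_Y\lesssim h^\beta$. We always have $h^{\beta-1}\le\mu_s$, and $h^{\beta-1}=h^{s-2}$ if $\Omega$ is convex. This proves the layered upper bounds in Theorems 2 and 3(a). The lower bound in Theorem 3(a) is part of Lemma 5.

## 5. Lower bounds on every mesh

Fix a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and put $\chi_\ell(t)=\chi((T-t)/\ell)$. For $\psi\in C_c^\infty(\Omega)$ and $h\le\ell\le h^{1/2}$, let $\varphi_\ell\in X_h$ be the nodal interpolant of $\chi_\ell\psi$. It is supported in $t\ge T-2\ell$. Its gradient differs pointwise from that of $\chi_\ell\psi$ by $O(h\ell^{-2})$. Thus, with constants depending on $\psi$,
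$$\|\varphi_\ell\|+\ell\|\partial_t\varphi_\ell\|\lesssim\ell^{1/2},\qquad\|\varphi_\ell\|_Y\lesssim\ell^{1/2}(1+h\ell^{-2}),\qquad\|\varphi_\ell(T)-\psi\|_\Omega\lesssim h^2.\tag{12}$$

**A fixed incompatible target.** Let $u\in\mathcal H^2$ be incompatible, and choose $\psi$ with $(\psi,p(T))_\Omega=1$. Take $\ell=Kh$ with $K\ge1$. By (10) and (11) with $s=2$, and by (12),
$$k_h(u,\varphi_\ell)\ge1-C\big(h^2+K^{-1/2}+(Kh)^{1/2}\big),$$
where $C$ is independent of $K$ and $h$. Fix $K$ large and then take $h$ small. The right side is then at least $1/2$, so $R(u)\ge c(u)h^{-1/2}$. By (5),
$$\|u_h-u\|\ge c'(u)\,\varrho h^{-1/2}$$
for small $h$. With the upper bound, this proves Theorem 1(b).

Incompatible targets exist. If $\psi\ne0$ and $g$ is smooth with $g(0)=g(T)=0$, then
$$u=-g\,\Delta_x\psi\quad\text{has}\quad p=u+g'\psi,\qquad p(T)=g'(T)\psi.\tag{13}$$
Hence $E_s\gtrsim\varrho\mu_s$ for $s>3/2$. For $s<3/2$ the same bound follows from $\varrho\mu_s\le h^s\lesssim E_s$.

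**The endpoint $s=3/2$.** In (13) take
$$g(t)=\sum_{m=1}^Mm^{-2}\sin\frac{m\pi(t-T)}T,\qquad M=\lfloor h^{-1/3}\rfloor.$$
Computing periodic Sobolev norms of $g$ gives
$$g'(T)\simeq\log M,\qquad\|u\|_{3/2}\lesssim(\log M)^{1/2},\qquad\|u\|_2+\|p\|_2\lesssim\|g\|_{H^3}\lesssim M^{3/2}\le h^{-1/2}.$$
By (3), $\|p-P_hp\|_Y\lesssim h^{1/2}$. Use (10) with $s=2$ and (12) with $\ell=h$. They give $k_h(u,\varphi_\ell)\ge c\log M-C$. Therefore
$$R(u)/\|u\|_{3/2}\gtrsim h^{-1/2}|\log h|^{1/2}.$$
By Lemma 5, the lower bounds in Theorems 1 and 2 are proved.

**Proof of Theorem 1(a).** If $\varrho\lesssim h^{5/2}$, then $E_s\lesssim h^s+h^{1+s/2}\lesssim h^s$ for $1\le s\le2$. For $s<1$, interpolate with $E_0\le1$.

Conversely, monotonicity in $\varrho$ gives $E_2\gtrsim\min(\varrho,h^2)h^{-1/2}$ for every $\varrho>0$. So $E_2\lesssim h^2$ forces $\varrho\lesssim h^{5/2}$. ∎

## 6. Transversal meshes

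**Proposition 8.** Let $\varepsilon>0$ be small. The vertices of any mesh can be moved in the time direction by at most $\varepsilon h$ so that the result is a mesh of $Q$ whose interior facets are all steep, with $\theta\simeq\varepsilon$.

*Proof.* Let $D$ bound the number of neighbours of a vertex. Keep the vertices on $t=0$ and $t=T$ fixed, and place the others one at a time. Choose each shift in $[-\varepsilon h,\varepsilon h]$ so that the new time differs by at least $\varepsilon h/(2D)$ from the times of all fixed or already placed neighbours. This is possible because the forbidden shifts have measure at most $\varepsilon h$.

Let $\tau\in S_h$ interpolate the shifts. Then $|\nabla\tau|\le C\varepsilon\le1/2$, and $\tau=0$ at $t=0$ and $t=T$. So $(x,t)\mapsto(x,t+\tau(x,t))$ is a piecewise affine homeomorphism of $\overline Q$ with uniformly well-conditioned Jacobian. The image partition is therefore a mesh.

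Every interior facet has a vertex with $0<t<T$. It thus contains an edge $e=(e_x,e_t)$ with $|e_t|\ge\varepsilon h/(2D)$ and $|e|\le2h$. From $\nu\cdot e=0$ we get $|\nu_x|\ge|e_t|/|e|\ge\varepsilon/(4D)$. ∎

On transversal meshes the spatial gradient controls the time derivative with half the usual inverse power.

**Lemma 9.** On a transversal mesh, every $q\in V_h$ satisfies
$$\|\partial_tq\|\lesssim h^{-1/2}\|q\|_Y,\qquad\|q(T)\|_\Omega\lesssim h^{-1/4}\|q\|_Y.$$

*Proof.* Let $j_F$ be the absolute jump of $\partial_tq$ across an interior facet $F$. The jump of the space-time gradient is normal to $F$. If $F$ is steep, $j_F$ is therefore at most $\theta^{-1}$ times the absolute jump of $\nabla_xq$. For a general $F$, telescope along its chain. Each simplex occurs in boundedly many chains, so
$$h^{n+1}\sum_Fj_F^2\lesssim\|q\|_Y^2.\tag{14}$$

Split $(0,T)$ into intervals $I$ of equal length $\ell\simeq h^{1/2}$. For almost every $x$, the function $y=q(x,\cdot)$ is piecewise affine. Its derivative has absolute jumps $j_F$ at the $O(\ell/h)$ facets crossed by $\{x\}\times I$.

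By integration by parts, the mean of $y'$ against a rescaled smooth probability density supported in $I$ is $O(\ell^{-3/2}\|y\|_{L^2(I)})$. Summing over the crossed facets, we obtain
$$\sup_I|y'|\lesssim\ell^{-3/2}\|y\|_{L^2(I)}+\sum j_F.$$
Cauchy–Schwarz then gives
$$\|y'\|_{L^2(I)}^2\lesssim\ell^{-2}\|y\|_{L^2(I)}^2+\ell^2h^{-1}\sum j_F^2.$$
Sum over $I$ and integrate in $x$. The projection of a facet onto $\Omega$ has measure $\lesssim h^n$, so by (14)
$$\|\partial_tq\|^2\lesssim h^{-1}\|q\|^2+h^n\sum_Fj_F^2\lesssim h^{-1}\|q\|_Y^2.$$
The trace bound follows from (2). ∎

### 6.1 Upper bounds in Theorems 2 and 3(b)

Let $\|u\|_s\le1$ and $\delta=h^{1/2}$, and write
$$P_hp=p^\delta+(I_hp^\delta-p^\delta)+(P_hp-I_hp^\delta).$$
By (11), the second term is $O(h^{\alpha/2})$ in $H^1(Q)$. The third lies in $V_h$ and is $O(h^{\alpha/2})$ in $Y$. Lemma 9, (2) and (7) give
$$\|\partial_tP_hp\|\lesssim h^{\alpha/2-1/2},\qquad\|(P_hp)(T)\|_\Omega\lesssim\|p^\delta(T)\|_\Omega+h^{\alpha/2-1/4}.$$
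Integrating by parts in (6), we obtain
$$R(u)\lesssim h^{s-2}+h^{(2s-5)/4}+h^{-1/2}\|p^\delta(T)\|_\Omega.$$
The middle term is the geometric mean of $h^{s-2}$ and $h^{-1/2}$, so it is at most $\mu_s$. The last term is $\lesssim\mu_s$ by (8), because $\delta^{1/2}\mu_s(\delta)\le h^{1/2}\mu_s(h)$. This completes the proof of Theorem 2.

For compatible $u$, (8) bounds the last term by $Ch^{-1/2}\delta^{\alpha-1/2}=Ch^{(2s-5)/4}$. This gives the upper bound in Theorem 3(b).

### 6.2 Lower bound in Theorem 3(b)

We construct $u\in C_c^\infty(Q)$ for which $(P_hp)(T)$ is large although $p(T)=0$.

Fix $\psi\in C_c^\infty(\Omega)$ with $\|\psi\|_\Omega=1$. Define $z\in V_h$ by
$$a(z,q)=(q(T),\psi)_\Omega\qquad(q\in V_h).$$
Lemma 9 gives $\|z\|_Y\lesssim h^{-1/4}$. Testing with $\varphi_\ell$ for $\ell=h^{1/2}$ and using (12) gives $\|z\|_Y\gtrsim h^{-1/4}$. By Lemma 9 again, $\zeta(t)=(z(t),\psi)_\Omega$ satisfies
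$$\zeta(T)=\|z\|_Y^2\simeq h^{-1/2},\qquad\|\zeta\|_{L^2}\lesssim h^{-1/4},\qquad\|\zeta'\|_{L^2}\lesssim h^{-3/4}.$$
Now put $\ell=\eta h^{1/2}$. On $[T-\ell,T]$ we have $|\zeta-\zeta(T)|\le C\eta^{1/2}h^{-1/2}$. Fix $\eta>0$, independent of $h$, so that $\zeta\ge\zeta(T)/2$ there.

Take $0\le\kappa\in C_c^\infty(0,1)$ with integral $1$. Let $u=g\psi$, where
$$g(0)=0,\qquad g'(t)=\ell^{-1}\kappa\big((T-t)/\ell\big)-T^{-1}\kappa(t/T).$$
Then $u\in C_c^\infty(Q)$ and $|g|\le1$. Direct computation for $s=1,2$ and interpolation give
$$\|u\|_s\lesssim\ell^{1/2-s}\simeq h^{(1-2s)/4}\qquad(1\le s\le2).\tag{15}$$
For $w=P_hp$ we have
$$(w(T),\psi)_\Omega=a(z,w)=b(u,z)=\int_0^Tg'\zeta\,dt+a(u,z)\ge\tfrac12\zeta(T)-Ch^{-1/4}\gtrsim h^{-1/2}.$$
Also $\|w\|_Y\lesssim\|u\|_1\lesssim h^{-1/4}$, so Lemma 9 gives $\|\partial_tw\|\lesssim h^{-3/4}$.

Let $v\in X_h$ agree with $w$ at the vertices on $t=T$ and vanish at all other vertices. Then $v(T)=w(T)$ and $\|v\|\lesssim h^{1/2}\|w(T)\|_\Omega$. Moreover
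$$|b(u,v)|=|(g'\psi-g\Delta_x\psi,v)|\lesssim h^{-1/4}\|v\|.$$
By (2) and the identity in (6),
$$R(u)\ge\frac{\|w(T)\|_\Omega^2}{\|v\|}-Ch^{-3/4}\gtrsim h^{-1}.$$
With (15), this gives $R(u)/\|u\|_s\gtrsim h^{(2s-5)/4}$. Lemma 5, whose bump also lies in $C_c^\infty(Q)$, completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 4

Temporal diffusion of size $h$ is familiar from time-upwind space-time methods such as [8]. Here it enforces the first bound of Lemma 9, in the $\hat a$-norm, on every mesh. The terminal term of $\hat a$ has coefficient exactly $1$ in order to cancel the boundary term in (2).

Define $\hat P_h:Y\to V_h$ by $\hat a(\hat P_hp,q)=a(p,q)$ for $q\in V_h$. Then $\hat a(\hat P_hp,\hat P_hp)\le\|p\|_Y^2$. The stabilized scheme is (4) with $k_h$ replaced by
$$\hat k_h(u,v)=b(v,\hat P_hp[u])=\hat a(\hat P_hp[u],\hat P_hp[v]).$$
This form is symmetric, positive semidefinite and uniformly bounded on $\mathcal H^1$. So Lemma 5 applies, with the corresponding residual $\hat R$.

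**Cancellation.** Let $1\le s\le2$, $\|u\|_s\le1$ and $w=\hat P_hp$. For $v\in X_h$, the definition of $w$ gives
$$a(v,w)=b(u,v)-h(\partial_tv,\partial_tw)-(v(T),w(T))_\Omega.$$
Add $(\partial_tv,w)$ and use (2). The terminal terms cancel, leaving
$$\hat k_h(u,v)=b(u,v)-(v+h\partial_tv,\partial_tw).$$
Hence
$$\hat R(u)\lesssim h^{s-2}+\|\partial_tw\|.\tag{16}$$

**Bound for $\partial_tw$.** The function $w$ minimizes
$$\Phi(q)=\|p-q\|_Y^2+h\|\partial_tq\|^2+\|q(T)\|_\Omega^2$$
over $V_h$. Put
$$\delta=h^{1/2},\qquad\tilde p=p^\delta-\chi_\delta\,p^\delta(T),\qquad d=\delta^\alpha+\delta^{1/2}\|p^\delta(T)\|_{H^1(\Omega)}.$$
By (7) and the trace inequality, $\|p^\delta(T)\|_{H^{1+\beta}(\Omega)}\lesssim\delta^{-1/2}$. Hence $d\lesssim1$ and $\|\tilde p\|_Z\lesssim1$. Also $\tilde p(T)=0$ and
$$\|p-\tilde p\|_Y+\delta\|\partial_t\tilde p\|_Y+\delta^2\|\partial_t^2\tilde p\|_Y\lesssim d.$$
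Lemma 7 gives $\|\tilde p-I_h\tilde p\|_1\lesssim h^\beta+d\lesssim d$, since $h^\beta\le\delta^\alpha$. By (2), $\|(I_h\tilde p)(T)\|_\Omega\lesssim d$ as well. Therefore
$$\Phi(w)\le\Phi(I_h\tilde p)\lesssim d^2,\qquad\text{and so}\qquad\|\partial_tw\|\lesssim h^{-1/2}d.\tag{17}$$

**Error bounds.** If $s\le3/2$, then $h^{-1/2}d\lesssim h^{-1/2}\le h^{s-2}$. So (5) and (16) give $E_s\lesssim h^s$. The range $s<1$ follows by interpolation.

If $s>3/2$, then (8) gives $d\lesssim h^{\alpha/2}+h^{1/4}\|p(T)\|_{H^1(\Omega)}$. Since $h^{(\alpha-1)/2}\le h^{s-2}$, we obtain
$$\|u_h-u\|\lesssim h^s\|u\|_s+\varrho h^{-1/4}\|p(T)\|_{H^1(\Omega)}.$$
The last term is always $\lesssim h^{7/4}\|u\|_s$, and it vanishes for compatible targets. This proves both bounds.

**Necessity of compatibility.** Let $u\in\mathcal H^2$. By (17), $\hat P_hp\to p$ in $Y$. So the scheme is consistent, in the sense that
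$$\hat k_h(u,I_hv)\to b(v,p)\qquad\text{for all smooth }v\in X.\tag{18}$$
For such $v$, (2) gives
$$b(v,p)=(v(T),p(T))_\Omega+(v,\ \partial_tu-\Delta_xu-\partial_tp),\tag{19}$$
and $\partial_tu-\Delta_xu-\partial_tp\in L^2(Q)$.

Suppose the error is $O(h^2)$ with $\varrho=h^2$. Then $\hat R(u)=O(1)$ by (5), so (18) gives $|b(v,p)|\le C\|v\|$. Take $v=\chi_\ell\psi$ in (19) and let $\ell\to0$. It follows that $(\psi,p(T))_\Omega=0$ for all $\psi\in C_c^\infty(\Omega)$, so $u$ is compatible. ∎

The last argument used only Lemma 5 and (18). Hence no consistent scheme covered by Lemma 5 attains order $2$ for an incompatible target with $\varrho=h^2$.

## 8. Relation to the proof and experiments in [1]

The proof of [1, Theorem 1] asserts that $Su\in L^2(Q)$ for every $u\in\mathcal H^2$, where $\langle Su,v\rangle=b(v,p)$. By (19), this holds exactly when $u$ is compatible. Otherwise a terminal boundary layer forms, of the kind classical in singular perturbation theory [9].

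The layer can be computed for the smooth test case of [1]. There $T=1$ and $u=\phi(x)\sin\pi t$, with $-\Delta_x\phi=\lambda\phi$. The continuous optimal state is $y(t)\phi(x)$, where
$$\varrho(\lambda y-y''/\lambda)+y=\sin\pi t,\qquad y(0)=0,\qquad y'(1)+\lambda y(1)=0.$$
With $\omega^2=\lambda^2+\lambda/\varrho$, the solution is
$$y(t)=\frac1{1+\varrho(\lambda+\pi^2/\lambda)}\left(\sin\pi t+\frac{\pi\sinh\omega t}{\omega\cosh\omega+\lambda\sinh\omega}\right).$$
Asymptotically, the bulk part of $y-\sin\pi t$ has $L^2$ norm $2^{-1/2}\varrho(\lambda+\pi^2/\lambda)$, and the layer has norm $2^{-1/2}\pi(\varrho/\lambda)^{3/4}$.

For $\lambda=2\pi^2$ the layer dominates only when $\sqrt\varrho$ is below about $3\cdot10^{-4}$. The finest mesh in [1] has $h\approx2\cdot10^{-3}$. The second order observed there is therefore consistent with the asymptotic order $3/2$ proved here.

## References

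1. U. Langer, O. Steinbach, H. Yang, *Robust space-time finite element error estimates for parabolic distributed optimal control problems with energy regularization*, arXiv:2206.06455. A journal version appeared in Adv. Comput. Math. (2024). All statements here refer to the arXiv version.
2. U. Langer, O. Steinbach, F. Tröltzsch, H. Yang, *Space-time finite element discretization of parabolic optimal control problems with energy regularization*, SIAM J. Numer. Anal. 59 (2021); arXiv:2004.09504.
3. R. Löscher, M. Reichelt, O. Steinbach, *Optimal complexity solution of space-time finite element systems for state-based parabolic distributed optimal control problems*, arXiv:2404.10350.
4. U. Langer, R. Löscher, O. Steinbach, H. Yang, *State-based nested iteration solution of optimal control problems with PDE constraints*, arXiv:2505.19062.
5. L. R. Scott, S. Zhang, *Finite element interpolation of nonsmooth functions satisfying boundary conditions*, Math. Comp. 54 (1990), 483–493.
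6. D. Jerison, C. E. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995), 161–219.
7. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
8. U. Langer, S. E. Moore, M. Neumüller, *Space-time isogeometric analysis of parabolic evolution problems*, Comput. Methods Appl. Mech. Engrg. 306 (2016), 342–363.
9. J.-L. Lions, *Perturbations singulières dans les problèmes aux limites et en contrôle optimal*, Lecture Notes in Math. 323, Springer, 1973.
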